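\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{H^2_\infty}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\ran}{ran}

\title[Common range in infinitely many variables]{The common range of co-analytic Toeplitz operators on the Drury--Arveson space in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

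\begin{document}

\begin{abstract}
Aleman, Hartz, McCarthy and Richter showed that, in finitely many variables, a function lies in the range of the adjoint of every cyclic multiplier of the Drury--Arveson space exactly when its homogeneous components decay like $e^{-c\sqrt n}$. We let the component of degree $n$ depend on $d_n$ variables, and show that their characterization persists if and only if $d_n=o(\sqrt n/\log n)$. With no restriction on the number of variables, the optimal decay is $e^{-cn/\log n}$ for some $c>0$. For arbitrary non-zero multipliers, it is the same decay for every $c>0$. For cyclic multipliers we also find the optimal decay for every sequence $(d_n)$, up to an absolute factor in the exponent. The main tool is a dimension-free estimate for division by a multiplier.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Known results in finitely many variables}

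For $1\le d\le\infty$, let $\B_d$ be the open unit ball of $\C^d$, where $\C^\infty$ means $\ell^2$. The Drury--Arveson space $H^2_d$ has reproducing kernel $(1-\la z,w\ra)^{-1}$ on $\B_d$. Its monomials are orthogonal, and $\omega_\alpha:=\|z^\alpha\|=\sqrt{\alpha!/|\alpha|!}$. Write $T_m$ for the operator of multiplication by a multiplier $m$, and call $m$ \emph{cyclic} if $T_m$ has dense range. The homogeneous component of degree $n$ of a function $h$ is denoted by $h_n$.

Helson \cite{hel} asked which functions on the disk lie in $\ran T_m^*$ for every bounded outer function $m$. McCarthy \cite{mcc}, using Yanagihara's description \cite{yan} of the dual of the Smirnov class, showed that they are the functions with $\widehat h(n)=O(e^{-c\sqrt n})$ for some $c>0$. Korenblum and McCarthy \cite{km} studied the problem on the Hardy space of the ball. For the Drury--Arveson space, it was solved by Aleman, Hartz, McCarthy and Richter.

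\begin{theorem}[\cite{ahmr}]\label{thm:ahmr}
Let $d<\infty$ and $h\in H^2_d$. Then $h\in\ran T_m^*$ for every cyclic multiplier $m$ if and only if
\begin{equation}\label{eq:gevrey}
\|h_n\|=O(e^{-c\sqrt n})\quad\text{for some }c>0 .
\end{equation}
\end{theorem}

They state \eqref{eq:gevrey} in the equivalent form $|\widehat h(\alpha)|\omega_\alpha=O(e^{-c\sqrt{|\alpha|}})$, and they identify the common range with the duals of two Smirnov classes. Their proof works on disks through the origin, which control supremum norms. It returns to $H^2_d$ at the cost of a factor of order $n^{(d-1)/2}$ in degree $n$. This step is not available in $\HH$, the space that is universal among complete Pick spaces \cite{am}.

\begin{question}
How far does Theorem \ref{thm:ahmr} extend into $\HH$, and which rate of decay replaces \eqref{eq:gevrey} beyond that point?
\end{question}

\subsection{New results in infinitely many variables}

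In $\HH$, consider the two common ranges
\[
\cR=\bigcap_{m\text{ cyclic}}\ran T_m^*,\qquad \cR_0=\bigcap_{m\neq0}\ran T_m^* .
\]
The common range in Theorem \ref{thm:ahmr} is $\cR\cap H^2_d$; see Section \ref{sec:basic}. For a homogeneous $p\in\HH$, let $\dim p$ be the least dimension of a closed subspace $E\subset\ell^2$ with $p=p\circ P_E$, where $P_E$ is the orthogonal projection. Throughout, $(d_n)$ is a sequence in $\{1,2,\dots,\infty\}$, and $(\beta_n)$ is a square summable sequence of non-negative numbers.

Our first result contains Theorem \ref{thm:ahmr} and gives its exact range of validity.

\begin{theorem}\label{thm:threshold}
The following assertions are equivalent.
\begin{enumerate}
\item[(i)] A function $h\in\HH$ with $\dim h_n\le d_n$ for all $n$ belongs to $\cR$ if and only if it satisfies \eqref{eq:gevrey}.
\item[(ii)] $d_n=o(\sqrt n/\log n)$.
\end{enumerate}
\end{theorem}

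When the number of variables is unrestricted, much faster decay is needed. Our principal result says exactly how much.

\begin{theorem}\label{thm:main}
Let $\mathcal K=\{h\in\HH:\|h_n\|\le\beta_n\text{ for all }n\}$.
\begin{enumerate}
\item[(a)] $\mathcal K\subset\cR$ if and only if $\beta_n=O(e^{-cn/\log n})$ for some $c>0$.
\item[(b)] $\mathcal K\subset\cR_0$ if and only if $\beta_n=O(e^{-cn/\log n})$ for every $c>0$.
\end{enumerate}
\end{theorem}

We can also follow the passage from one rate to the other. Call $(\beta_n)$ \emph{admissible} for $(d_n)$ if every $h$ with $\|h_n\|\le\beta_n$ and $\dim h_n\le d_n$ for all $n$ belongs to $\cR$. For $c>0$ and $n\ge2$, put
\[
B_c(n,d)=\binom{\min(d,n^2)+J}{J},\qquad J=\Big\lfloor\frac{cn}{\log^2n}\Big\rfloor .
\]

\begin{theorem}\label{thm:all}
Let $(d_n)$ be arbitrary, and consider the condition
\begin{equation}\label{eq:rate}
\beta_n=O\big(e^{-c\sqrt n}B_c(n,d_n)^{-\theta}\big)\quad\text{for some }c>0 .
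\end{equation}
If \eqref{eq:rate} holds for some $\theta>1/2$, then $(\beta_n)$ is admissible for $(d_n)$. If $(\beta_n)$ is admissible for $(d_n)$, then \eqref{eq:rate} holds for every $0<\theta<1/4$.
\end{theorem}

For example, if $d_n=\lceil n^\gamma\rceil$, the critical order of $\log(1/\beta_n)$ is as follows.
\[
\begin{array}{c|c|c|c}
0\le\gamma<1/2&1/2\le\gamma<1&\gamma=1&\gamma>1\\ \hline
\rule{0pt}{14pt}\sqrt n&n^\gamma\log n&n\log\log n/\log^2n&n/\log n
\end{array}
\]

Theorems \ref{thm:main} and \ref{thm:all} determine which rates of decay force membership in $\cR$. They do not describe the individual elements of $\cR$, and we do not have such a description. In contrast with Theorem \ref{thm:ahmr}, there cannot be one in terms of the size of the Taylor coefficients.

\begin{theorem}\label{thm:size}
\begin{enumerate}
\item[(a)] There are $h\in\cR$ and $\widetilde h\notin\cR$, both satisfying \eqref{eq:gevrey}, whose Taylor coefficients differ only in sign.
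\item[(b)] For every $(\beta_n)$ there is $h\in\cR$ with $\|h_n\|=\beta_n$ for all $n$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:division} we prove a dimension-free division estimate, which gives the sufficiency in Theorem \ref{thm:main}. The sufficiency in Theorem \ref{thm:all} is proved in Section \ref{sec:suff}. Sections \ref{sec:nec} and \ref{sec:nonzero} contain the necessity arguments and the proof of Theorem \ref{thm:threshold}. Theorem \ref{thm:size} is proved in Section \ref{sec:size}. From \cite{ahmr} we use only the two facts recorded in Lemma \ref{lem:ahmr}.

\section{Basic properties of $\HH$}\label{sec:basic}

Unmarked norms of functions are Drury--Arveson norms, and $\|\cdot\|_\infty$ is the supremum norm on the ball. A multiplier is \emph{contractive} if its multiplier norm is at most $1$. We read $n/\log n$ as $0$ for $n\le1$. See \cite{arv,hs} for the standard facts below.

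By the Riesz representation theorem,
\begin{equation}\label{eq:range}
h\in\ran T_m^*\iff\sup\{|\la f,h\ra|:f\in\HH,\ \|mf\|\le1\}<\infty .
\end{equation}
Restriction to a closed subspace $E$ is contractive on the space and on its multiplier algebra, and the extension $u\mapsto u\circ P_E$ is isometric on both. As Hilbert space operators, the two maps are adjoint to each other. Both preserve cyclicity. By \eqref{eq:range}, the common range for $H^2_d$ is therefore $\cR\cap H^2_d$.

Homogeneous polynomials correspond isometrically to symmetric tensors, and their product corresponds to the symmetrized tensor product. Hence, if $u_1,\dots,u_M$ are homogeneous of the same degree and have Gram matrix $G$, then
\begin{equation}\label{eq:row}
\Big\|\sum u_ig_i\Big\|^2\le\|G\|\sum\|g_i\|^2\qquad(g_i\in\HH).
\end{equation}
In particular, a homogeneous $u$ has multiplier norm $\|u\|$. Let $S_y$ denote multiplication by $\la\cdot,y\ra$. If $p$ is homogeneous of degree $k\ge1$ and $(e_i)$ is an orthonormal basis, then
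\begin{equation}\label{eq:shift}
S_y^*p=\tfrac1k\partial_yp,\qquad p=\sum_iS_{e_i}S_{e_i}^*p,\qquad p(z+y)=\sum_{l=0}^k\binom kl(S_y^{*l}p)(z).
\end{equation}

Now let $d<\infty$, and let $\sigma$ denote normalized measure on a unit sphere. If $p$ is homogeneous of degree $n$ on $\C^d$, then
\begin{equation}\label{eq:sphere}
\|p\|^2=\binom{n+d-1}{n}\int|p|^2\,d\sigma\le\binom{n+d}{d}\|p\|_\infty^2\le(n+1)^d\|p\|_\infty^2 .
\end{equation}
So a function $u$ that is holomorphic near $\overline{\B_d}$ satisfies $\sum\|u_n\|<\infty$, and is a multiplier.

Given a decomposition $\C^d=V\oplus V^\perp$ with $v=\dim V$, write $u_{a,l}$ for the part of $u$ that has degree $a$ on $V$ and degree $l$ on $V^\perp$. Let $p=p_{a,l}$ and $n=a+l$. For $v\ge1$, the formula for the norm of a monomial gives
\begin{equation}\label{eq:bihom}
\|p\|^2=\binom nl^{-1}\binom{a+v-1}{a}\int\|p(\zeta+\cdot)\|^2\,d\sigma(\zeta).
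\end{equation}
Here $\zeta$ runs over the sphere of $V$, and $p(\zeta+\cdot)$ is a polynomial on $V^\perp$. Since the binomial distribution with parameter $a/n$ has its mode at $a$,
\begin{equation}\label{eq:binom}
\binom nl\Big(\frac an\Big)^a\Big(\frac ln\Big)^l\ge\frac1{n+1}.
\end{equation}
Apply \eqref{eq:sphere} to the integrand in \eqref{eq:bihom}, and evaluate $p$ at the unit vectors $\sqrt{a/n}\,\zeta+\sqrt{l/n}\,\xi$ with $\xi\in V^\perp$. This yields
\begin{equation}\label{eq:bisup}
\|p\|^2\le(n+1)^{v+1}\binom{d+l}{l}\|p\|_\infty^2 ,
\end{equation}
which also holds for $v=0$ and $v=d$ by \eqref{eq:sphere}.

For $q=y_1^2+\dots+y_k^2$ we have $\sum_i\partial_i^2q^j=2j(2j+k-2)q^{j-1}$. By \eqref{eq:shift}, $T_q^*q^j=\frac{2j+k-2}{2j-1}q^{j-1}$, and so
\begin{equation}\label{eq:q}
\|q^j\|^2=\prod_{i=0}^{j-1}\frac{k+2i}{1+2i}\ge\binom{k-1+2j}{2j}^{1/2}.
\end{equation}
The inequality holds because $(k+i)/(1+i)$ is non-increasing in $i$.

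The next two facts are proved in \cite[Lemmas 3.3 and 6.6]{ahmr} for every normalized complete Pick space, so they apply to $\HH$.

\begin{lemma}\label{lem:ahmr}
\begin{enumerate}
\item[(a)] If $m$ is cyclic and $A>0$, there is a multiplier $\varphi$ such that $\varphi m$ is contractive and $|\varphi(0)m(0)|\ge e^{-A}$.
\item[(b)] If $m^{(i)}$ are cyclic contractive multipliers and $\sum_i|1-m^{(i)}(0)|<\infty$, then $\prod_im^{(i)}$ converges weak-$*$ to a cyclic multiplier.
\end{enumerate}
\end{lemma}

We also need a minimum modulus estimate of classical type.

\begin{lemma}\label{lem:min}
Let $\phi$ be holomorphic on $\D$, with $|\phi|\le1$ and $|\phi(0)|\ge e^{-A}$. If $L\ge2$ and $0\le t\le1-2/L$, there is $\rho\in(t,t+1/L)$ such that $|\phi(\lambda)|\ge e^{-6AL}$ whenever $|\lambda|=\rho$.
\end{lemma}

\begin{proof}
We show that the average of $\max_{|\lambda|=\rho}\log(1/|\phi(\lambda)|)$ over this interval is at most $6L\log(1/|\phi(0)|)$. It is enough to treat the zero-free factor of $\phi$ and each Blaschke factor separately. For the former, use Harnack's inequality. For a Blaschke factor whose zero has modulus $\alpha$, the maximum is
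\[
\log\frac{1-\alpha\rho}{|\rho-\alpha|}\le\log\Big(1+\frac{2(1-\alpha)}{|\rho-\alpha|}\Big).
\]
If $1-\alpha\le1/(2L)$, this is at most $4L(1-\alpha)$. Otherwise, $\log(1+x)\le\sqrt x$ bounds its average by $4\sqrt{L(1-\alpha)}\le6L(1-\alpha)$. Finally, $1-\alpha\le\log(1/\alpha)$.
\end{proof}

The following lemma is the part of the finite-dimensional theory that carries over unchanged.

\begin{lemma}\label{lem:sup}
Let $m$ be cyclic and $\eps>0$. There is $C$ such that
\[
|m(z)|\ge C^{-1}e^{-\eps/(1-|z|)}\quad\text{and}\quad\|f_n\|_\infty\le Ce^{\eps\sqrt n}\|mf\|
\]
for all $z\in\B_\infty$, $f\in\HH$ and $n\ge0$.
\end{lemma}

\begin{proof}
A cyclic multiplier has no zeros. Take $\varphi$ from Lemma \ref{lem:ahmr}(a) with $A=\eps/12$. Apply Lemma \ref{lem:min} to $\varphi m$ on a disk through $0$ and $z$, with $t=|z|=1-2/L$. The maximum principle gives $|1/m(z)|\le\|\varphi\|_\infty e^{\eps/(1-|z|)}$.

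It follows that $|f(z)|\le C(1-|z|)^{-1/2}e^{\eps/(1-|z|)}\|mf\|$. For $\eps\le1/4$ and $n\ge1$, Cauchy's estimate at radius $1-\sqrt{\eps/n}$ gives $\|f_n\|_\infty\le C(n/\eps)^{1/4}e^{3\sqrt{\eps n}}\|mf\|$. As $\eps$ is arbitrary, the second assertion follows.
\end{proof}

\section{Division by a multiplier}\label{sec:division}

Our goal is the following estimate, in which $m$ is allowed to have zeros.

\begin{theorem}\label{thm:div}
For every $A>0$ there is a constant $C_A$ with the following property. If $m$ is a contractive multiplier of $\HH$ and $|m(0)|\ge e^{-A}$, then
\[
\|f_n\|\le C_A\,e^{100An/\log n}\,\|mf\|\qquad(f\in\HH,\ n\ge0).
\]
\end{theorem}

We shall split off about $n^{2/3}$ directions on which $m$ depends most strongly. In those directions we can afford \eqref{eq:sphere}. In the remaining ones, the next lemma shows that $m$ acts on polynomials of high degree almost as a constant. The lemma is modelled on the monogamy of entanglement arguments behind quantum de Finetti theorems.

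\begin{lemma}\label{lem:mono}
Let $u$ and $p$ be homogeneous polynomials in finitely many variables, of degrees $k\ge1$ and $N$. If $\|S_\xi^*u\|\le\eta$ for all unit vectors $\xi$, then
\[
\|up\|\le\Big(\frac{\|u\|}{\sqrt{N+1}}+\eta\Big)\|p\| .
\]
\end{lemma}

\begin{proof}
Choose orthonormal coordinates that diagonalize the Hermitian form $\xi\mapsto\|S_\xi^*u\|^2$. By \eqref{eq:shift}, $u=\sum s_iz_iv_i$, where the $v_i$ are orthonormal and homogeneous of degree $k-1$, $0<s_i\le\eta$, and $\sum s_i^2=\|u\|^2$. By \eqref{eq:row},
\begin{align*}
\|up\|^2\le\sum_is_i^2\|z_ip\|^2&=\sum_{|\alpha|=N}|\widehat p(\alpha)|^2\omega_\alpha^2\sum_is_i^2\frac{\alpha_i+1}{N+1}\\
&\le\Big(\eta^2+\frac{\|u\|^2}{N+1}\Big)\|p\|^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:slice}
Let $d<\infty$ and $\C^d=E\oplus E^\perp$. Let $z\in E$ have $|z|=\rho\le1-1/L$. For $u\in H^2_d$, define $u^z(y)=u(z+\sqrt{1-\rho^2}\,y)$ on the ball of $E^\perp$. Then the homogeneous components of $u^z$ satisfy
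\[
\|u^z_l\|\le\sqrt L\,\|u\|,\qquad\|S_\xi^*u^z_l\|\le2L\|S_\xi^*u\|\quad(\xi\in E^\perp).
\]
\end{lemma}

\begin{proof}
Write $z=\lambda\zeta$ with $\zeta$ a unit vector of $E$. Then
\begin{equation}\label{eq:slice}
u^z_l=(1-\rho^2)^{l/2}\sum_{a\ge0}\lambda^au_{a,l}(\zeta+\cdot).
\end{equation}
Restricting to $\C\zeta\oplus E^\perp$ and using \eqref{eq:bihom}, we get $\|u_{a,l}(\zeta+\cdot)\|^2\le\binom{a+l}{l}\|u_{a,l}\|^2$. Since $\sum_a\binom{a+l}l\rho^{2a}=(1-\rho^2)^{-l-1}$, the Cauchy--Schwarz inequality gives $\|u^z_l\|^2\le(1-\rho^2)^{-1}\|u\|^2$.

For $l\ge1$, \eqref{eq:shift} shows that $S_\xi^*[u_{a,l}(\zeta+\cdot)]=\frac{a+l}l(S_\xi^*u)_{a,l-1}(\zeta+\cdot)$. Moreover,
\[
\Big(\frac{a+l}l\Big)^2\binom{a+l-1}{l-1}\le2\binom{a+l+1}{l+1}.
\]
The same argument now gives $\|S_\xi^*u^z_l\|^2\le2(1-\rho^2)^{-2}\|S_\xi^*u\|^2$. It remains to note that $1-\rho^2\ge1/L$.
\end{proof}

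\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $g=mf$ and assume $\|g\|\le1$. The case $n=0$ is clear. Fix $n\ge1$ and $L\ge4$, and put $D=\lceil n^{2/3}\rceil$ and $\delta=e^{-6AL}$. Since $\|f_n\|=\lim_d\|f_n|_{\C^d}\|$, we may work in $H^2_d$ with $D<d<\infty$.

The form $\xi\mapsto\|S_\xi^*m\|^2$ has trace at most $\|m\|^2\le1$. Let $E$ be spanned by eigenvectors for its $D$ largest eigenvalues. Then $\|S_\xi^*m\|\le D^{-1/2}$ for all unit vectors $\xi\in E^\perp$.

Suppose that $z\in E$, $|z|\le1-1/L$ and $|m(z)|\ge\delta$. Comparing terms of degree $l$ in $m^zf^z=g^z$ and applying Lemmas \ref{lem:mono} and \ref{lem:slice}, we find
\[
\delta\|f^z_l\|\le\sqrt L+\sum_{N<l}\Big(\sqrt{\frac L{N+1}}+\frac{2L}{\sqrt D}\Big)\|f^z_N\| .
\]
For non-negative numbers, the inequalities $x_l\le b+\sum_{N<l}c_Nx_N$ imply $x_l\le b\prod_{N<l}(1+c_N)$. Hence, for $l\le n$,
\begin{equation}\label{eq:X}
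\|f_l^z\|\le X:=\frac{\sqrt L}\delta\exp\Big(\frac{2\sqrt{Ln}+2Ln/\sqrt D}{\delta}\Big).
\end{equation}

Now fix a unit vector $\zeta\in E$ and a splitting $n=a+l$. Put $\rho_0=\sqrt{a/n}$ and $\tau=1-2/L$. Lemma \ref{lem:min}, with $t=\tau\rho_0$, gives $\rho\in(t,t+1/L)$ such that \eqref{eq:X} holds at $z=\lambda\zeta$ whenever $|\lambda|=\rho$. We have $\rho\ge\tau\rho_0$ and $1\pm\rho\ge\tau(1\pm\rho_0)$. By \eqref{eq:binom},
\[
\rho^{2a}(1-\rho^2)^l\ge\frac{\tau^{2n}}{n+1}\binom nl^{-1}.
\]
Cauchy's estimate in \eqref{eq:slice} therefore gives
\[
\binom nl^{-1}\|f_{a,l}(\zeta+\cdot)\|^2\le(n+1)\tau^{-2n}X^2 .
\]
Insert this in \eqref{eq:bihom} and sum over $l$ to obtain
\[
\|f_n\|\le(n+1)^{1+D/2}\,(1-2/L)^{-n}X .
\]
For large $n$, take $L=(\log n)/(36A)$. Then $\delta=n^{-1/6}$ and $\log X=O(n^{5/6}\log n)$. So $\log\|f_n\|\le(72A+o(1))n/\log n$, with an error that depends only on $A$ and $n$. For the finitely many remaining $n$, take $L=4$.
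\end{proof}

\begin{corollary}\label{cor:div}
Let $m$ be a non-zero multiplier. There are $c,C>0$ such that
\[
\|f_n\|\le Ce^{cn/\log n}\|mf\|\qquad(f\in\HH,\ n\ge0).
\]
If $m$ is cyclic, then $c$ can be taken arbitrarily small.
\end{corollary}

\begin{proof}
For cyclic $m$, apply Theorem \ref{thm:div} to the multiplier $\varphi m$ of Lemma \ref{lem:ahmr}(a).

In general, choose $b$ with $|b|\le1/4$ and $m(b)\ne0$. The involutive automorphism that exchanges $0$ and $b$ has the form $\phi(z)=(b-Qz)/(1-\la z,b\ra)$, where $Q$ is a linear contraction. The operator
\[
Uf=\frac{\sqrt{1-|b|^2}}{1-\la\cdot,b\ra}\,f\circ\phi
\]
is unitary, $U^2=I$, and $UT_m=T_{m\circ\phi}U$. Let $\|mf\|\le1$ and $F=Uf$. Theorem \ref{thm:div}, applied to a scalar multiple of $m\circ\phi$, gives $\|F_N\|\le Ce^{cN/\log N}$.

The coordinates of $\phi(z/4)$ form a row multiplier of norm at most $\frac12\cdot\frac{16}{15}=\frac8{15}$. Writing $F_N$ as a symmetric tensor, we see that $F_N(\phi(z/4))$ has multiplier norm at most $(8/15)^N\|F_N\|$. Hence
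\[
\|(UF_N)_n\|\le\min\{1,\,4^n(8/15)^N\}\,\|F_N\| .
\]
Since $f=\sum_NUF_N$, we get $\|f_n\|\le\sum_{N<4n}\|F_N\|+\sum_{N\ge4n}(4/5)^N\|F_N\|$. This is the desired estimate, with larger $c$ and $C$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
In both cases, Corollary \ref{cor:div} shows that $\sum_n\beta_n\|f_n\|\le C\|mf\|$. Now use \eqref{eq:range}.
\end{proof}

\section{Proof of sufficiency of \eqref{eq:rate}}\label{sec:suff}

Lemma \ref{lem:sup} will handle small dimensions, and Corollary \ref{cor:div} large ones. For dimensions close to $n$, we need to choose the exceptional directions separately for each point of the sphere. We do so by a greedy argument of the kind used in the weak regularity lemma of Frieze and Kannan \cite{fk}.

\begin{lemma}\label{lem:greedy}
Let $D<\infty$, let $m\in H^2_D$ with $\|m\|\le1$, let $K\ge1$ be an integer, and let $0<\kappa<1$. There is a family $\cV$ of at most $(1+2K\kappa^{-2K})^{4\kappa^{-4}}$ subspaces, each of dimension at most $4\kappa^{-4}$, with the following property. For each unit vector $x$ there is $V\in\cV$ such that $y=x-P_Vx$ satisfies
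\begin{equation}\label{eq:light}
\|S_y^{*l}m\|\le\kappa^l\qquad(1\le l\le K).
\end{equation}
\end{lemma}

\begin{proof}
Fix $l$. Suppose that $y_1,\dots,y_M$ lie in the closed unit ball, that $\|S_{y_i}^{*l}m\|>\kappa^l$ for each $i$, and that $|\la y_i,y_k\ra|\le\kappa^2/2$ for $i\ne k$. The Gram matrix of the polynomials $\la\cdot,y_i\ra^l$ has norm at most $1+M\kappa^{2l}/2$. Taking adjoints in \eqref{eq:row} gives $M\kappa^{2l}\le1+M\kappa^{2l}/2$, so $M\le2\kappa^{-2l}$.

Choose such a set of maximal size for each $l\le K$, and let $\cY$ be the union of these sets. If $|y|\le1$ and \eqref{eq:light} fails, then $|y|>\kappa$, and by maximality $|\la y,y'\ra|>\kappa^2/2$ for some $y'\in\cY$.

Given $x$, start with $V=\{0\}$. As long as \eqref{eq:light} fails for $y=x-P_Vx$, adjoin such a $y'$ to $V$. Each step increases $|P_Vx|^2$ by at least $\kappa^4/4$. So we can take for $\cV$ all spans of at most $4\kappa^{-4}$ elements of $\cY$.
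\end{proof}

\begin{proposition}\label{prop:window}
Let $m$ be cyclic and $c>0$. There is $C$ such that for all large $n$, all subspaces $E$ of dimension $D\le n^{41/40}$, and all $f\in\HH$,
\[
\|f_n|_E\|\le e^{Cn^{3/4}}B_c(n,D)^{1/2}\,\|mf\| .
\]
\end{proposition}

\begin{proof}
We may assume that $m$ is contractive. Restrict all functions to $E$. The constants below, and the meaning of ``$n$ large'', do not depend on $E$. Since $f=(mf)\cdot(1/m)$, it suffices by \eqref{eq:row} to show that $\|(1/m)_N\|\le e^{Cn^{3/4}}B_c(n,D)^{1/2}$ for $N\le n$.

\emph{Step 1: truncation.} Put
\[
K=\lceil\sqrt n\rceil,\quad p=\sum_{k\le K}m_k,\quad\rho=1-n^{-1/4},\quad r=1-\frac c{150\log n},\quad\delta=e^{-n^{1/4}/2}.
\]
For large $n$ we have $\sum_{k>K}\rho^k\|m_k\|\le n^{1/4}e^{-n^{1/4}}\le\delta/2$. Together with Lemma \ref{lem:sup}, this gives
\begin{equation}\label{eq:plower}
|p(z)|\ge\delta\quad(|z|\le\rho),\qquad|p(z)|\ge n^{-1/100}\quad(|z|\le r).
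\end{equation}
The identity of power series $1/m=\sum_{i\ge0}(p-m)^ip^{-i-1}$ and \eqref{eq:row} show that
\[
\max_{N\le n}\|(1/m)_N\|\le2\delta^{-1}\rho^{-n}\sup_{i\ge1}\max_{N\le n}\|((\delta/p)^i)_N\| .
\]
So it is enough to estimate $\|F_N\|$ for $F=(\delta/p)^i$ and $N\le n$, uniformly in $i$. By \eqref{eq:plower}, $\|F_N\|_\infty\le\rho^{-n}\le e^{2n^{3/4}}$.

\emph{Step 2: continuation beyond the ball.} Apply Lemma \ref{lem:greedy} with $\kappa=n^{-1/20}$. For large $n$, the family $\cV$ has at most $e^{n^{3/4}}$ members. Fix $V\in\cV$, and put $v=\dim V\le4n^{1/5}$. Let $\Omega_V$ be the set of unit vectors $x=z+y\in V\oplus V^\perp$ for which \eqref{eq:light} holds. For such $x$, and for $|\lambda z|\le r$ and $|\mu|\le n^{1/40}$, \eqref{eq:shift} gives
\begin{align*}
|p(\lambda z+\mu y)-p(\lambda z)|&\le\sum_{l\ge1}(|\mu|\kappa)^l\sum_{k\ge l}\binom klr^{k-l}\\
&\le\sum_{l\ge1}\frac{n^{-l/40}}{(1-r)^{l+1}}=n^{-1/40+o(1)}.
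\end{align*}
By \eqref{eq:plower}, $F(\lambda z+\mu y)$ is holomorphic and bounded by $1$ on this bidisk. Cauchy's estimates yield
\begin{equation}\label{eq:cauchy}
|F_{a,l}(x)|\le r^{-n}n^{-l/40}|P_Vx|^a\qquad(x\in\Omega_V,\ a+l=N).
\end{equation}

\emph{Step 3: integration.} Put $I_l=\binom{N+D-1}N\int_{\Omega_V}|F_{a,l}|^2\,d\sigma$, where $a=N-l$. Let $J=\lfloor cn/\log^2n\rfloor$. Averaging over the rotations $y\mapsto e^{it}y$ shows that $\|F_{a,l}\|_\infty\le\|F_N\|_\infty$. So for $l\le J$, \eqref{eq:sphere} and \eqref{eq:bisup} give
\[
I_l\le(n+1)^{v+1}e^{4n^{3/4}}B_c(n,D).
\]
For $l>J$ we use \eqref{eq:cauchy}. In terms of rising factorials, $\int|P_Vx|^{2a}d\sigma=(v)_a/(D)_a$, and
\[
\binom{N+D-1}N\frac{(v)_a}{(D)_a}=\frac{(v)_a}{a!}\,\frac{(D+a)_l}{(1+a)_l}\le(n+1)^v\big(e(1+D/l)\big)^l .
\]
Here $D/l\le n^{1/40+o(1)}$. Hence, for large $n$,
\[
I_l\le(n+1)^vr^{-2n}n^{-l/50}\le(n+1)^v,
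\]
because $r^{-2n}\le e^{cn/(50\log n)}$ and $l>cn/\log^2n$.

The sets $\Omega_V$ cover the sphere, and $|F_N|^2\le(n+1)\sum_l|F_{N-l,l}|^2$. Summing over $l$ and $V$, we get $\|F_N\|^2\le e^{Cn^{3/4}}B_c(n,D)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:all}]
Let $m$ be cyclic, $c>0$ and $\theta>1/2$. We claim that if $\|mf\|\le1$ and $E$ is a closed subspace of dimension $1\le D\le\infty$, then
\begin{equation}\label{eq:claim}
\|f_n|_E\|\le Ce^{c\sqrt n/2}B_c(n,D)^\theta ,
\end{equation}
with $C$ independent of $f$, $n$ and $E$. By Corollary \ref{cor:div}, we need only consider large $n$.

If $D\le n^{4/5}$, then $\binom{n+D}D\le(2en/D)^D\le(J/D)^{2\theta D}\le B_c(n,D)^{2\theta}$. So \eqref{eq:claim} follows from \eqref{eq:sphere} and Lemma \ref{lem:sup}. If $n^{4/5}<D\le n^{41/40}$, then $B_c(n,D)\ge2^{n^{4/5}}$, and it follows from Proposition \ref{prop:window}. If $D>n^{41/40}$, then $B_c(n,D)\ge n^{J/40}$, and it follows from Corollary \ref{cor:div}.

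If $h_n=h_n\circ P_E$, then $|\la f_n,h_n\ra|\le\|f_n|_E\|\,\|h_n\|$. So \eqref{eq:rate} and \eqref{eq:claim} bound $\sum_n|\la f_n,h_n\ra|$ uniformly in $f$, and \eqref{eq:range} applies.
\end{proof}

\section{Proof of necessity of \eqref{eq:rate}}\label{sec:nec}

For $\eps>0$, let $\cU_\eps$ be the set of $f\in\HH$ such that $\|mf\|\le1$ for some cyclic contractive multiplier $m$ with $m(0)\ge e^{-\eps}$. As in \cite{ahmr}, an infinite product lets us combine countably many denominators.

\begin{lemma}\label{lem:ub}
If $h\in\cR$, there are $\eps,M>0$ such that $|\la f_n,h_n\ra|\le M$ for all $f\in\cU_\eps$ and all $n$.
\end{lemma}

\begin{proof}
Otherwise there are $f^{(i)}\in\cU_{2^{-i}}$ and $n_i$ with $|\la f^{(i)}_{n_i},h_{n_i}\ra|>i$. This inner product is a Fourier coefficient of the function $\lambda\mapsto\la f^{(i)}(\lambda\,\cdot),h\ra$ on the unit circle. The sets $\cU_\eps$ are rotation invariant, so we may assume that $|\la f^{(i)},h\ra|>i$. Let $m^{(i)}$ be the corresponding multipliers. Their product $m$ is cyclic by Lemma \ref{lem:ahmr}(b), and $\|mf^{(i)}\|\le\|m^{(i)}f^{(i)}\|\le1$. This contradicts \eqref{eq:range}.
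\end{proof}

We use two families of test functions. The first is the classical one from \cite{yan}.

\begin{lemma}\label{lem:one}
Let $0<\eps<1$. For all large $n$ there is $\phi\in H^\infty(\D)$ with $\widehat\phi(n)\ge e^{\sqrt{\eps n}/2}$ such that $\phi(\la\cdot,\zeta\ra)\in\cU_\eps$ for every unit vector $\zeta$. Consequently, every $h\in\cR$ satisfies $\|h_n\|_\infty=O(e^{-c\sqrt n})$ for some $c>0$.
\end{lemma}

\begin{proof}
Take $\phi(\lambda)=\exp\big(\eps\frac{1+r\lambda}{1-r\lambda}\big)$ with $r=1-1/n$, and $m=1/\phi(\la\cdot,\zeta\ra)$. With $k=\lfloor\sqrt{\eps n/2}\rfloor$,
\[
\widehat\phi(n)\ge r^n\frac{(2\eps)^k}{k!}\binom{n-1}{k-1}\ge\frac1{4n}\Big(\frac{2\eps n}{k^2}\Big)^k\ge\frac{4^k}{4n}.
\]
For the last assertion, Lemma \ref{lem:ub} gives $\widehat\phi(n)|h_n(\zeta)|\le M$ once $\eps$ is small.
\end{proof}

The second family couples a function of $z_1$ to a quadratic form in many other variables. A quadratic form in the transverse variables is also used by Cao, He and Zhang \cite{chz}, in a fixed dimension, for the reciprocal problem.

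\begin{lemma}\label{lem:two}
Let $0<\eps<1$. There is $C$ such that the following holds for all large $n$ and all $2\le D\le n^2$. Put $q=z_2^2+\dots+z_D^2$. There are $f\in\cU_{4\eps}\cap H^2_D$ with real Taylor coefficients, a number $a\in(0,1)$, and an integer $j$ with $\eps n/(20\log^2n)\le j\le n/2$, such that the part of $f_n$ of degree $2j$ in $z_2,\dots,z_D$ is $\gamma z_1^{n-2j}q^j$, where
\begin{equation}\label{eq:gamma}
\gamma\,a^{n-2j}(1-a^2)^j\ge e^{-C\log^2n}.
\end{equation}
In particular, $\|f_n\|\ge e^{-C\log^2n}\|q^j\|$.
\end{lemma}

\begin{proof}
Let $s=\lceil4\log n\rceil$ and $\rho=1-\eps/s$. Define
\[
u(\lambda)=\Lambda\Big(\frac{1-\rho}{1-\rho\lambda}\Big)^s,\qquad w=u(z_1)q,
\]
where $\Lambda>0$ is chosen so that $\max_{0\le x\le1}(1-x^2)u(x)=1-1/n$. Testing at $x=1-1/n$ shows that $\Lambda\le2n$ for large $n$. Let the maximum be attained at $a$. Then $a\in(0,1)$ and $2a/(1-a^2)=s\rho/(1-\rho a)\ge s\rho$, so $a\ge1/2$. On $\overline{\B_D}$ we have $|w|\le u(|z_1|)(1-|z_1|^2)\le1-1/n$. Hence $1-w$ is an invertible multiplier.

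\emph{The denominator.} Let $b$ be the outer function on $\D$ with $b(0)>0$ and boundary modulus $\min\{1,n^{-2}/|u|\}$. It is invertible in $H^\infty(\D)$. On the circle, $n^2|u|\le2n^3\le e^s$. Moreover, $n^2|u(e^{ix})|\le1$ unless $|1-\rho e^{ix}|<e(1-\rho)$. Since $|1-\rho e^{ix}|\ge|x|/\pi$ for $|x|\le\pi$, the exceptional set has normalized measure at most $e\eps/s$. Thus $b(0)\ge e^{-3\eps}$. Also $\|b(z_1)w\|_{\Mult}\le n^{-2}\|q\|\le1/n$. Therefore
\[
m=\frac n{n+1}\,b(z_1)(1-w)
\]
is contractive and invertible, and $m(0)\ge e^{-4\eps}$ for large $n$. So $z_1^k/(1-w)\in\cU_{4\eps}$ for every $k\ge0$.

\emph{The coefficient.} Put $t=\rho a$ and $\mu=st/(1-t)\le s^2/\eps$. Then $j=\lfloor n/(\mu+2)\rfloor$ lies in the stated range. The expansion
\[
\Big(\frac{u(a\lambda)}{u(a)}\Big)^j=\Big(\frac{1-t}{1-t\lambda}\Big)^{sj}=\sum_{i\ge0}\pi_i\lambda^i
\]
defines a negative binomial distribution, with mean $\mu j\le n$ and mode $N=\lfloor(sj-1)t/(1-t)\rfloor$. By Markov's inequality, at least half of its mass lies in $[0,2n]$. So $\pi_N\ge1/(4n+2)$.

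Put $k=n-2j-N$. Since $\mu j-\mu-1\le N\le\mu j$, we have $0\le k\le2\mu+3$. For $f=z_1^k/(1-w)$, the coefficient in question is $\gamma=\pi_Nu(a)^ja^{-N}$. Hence
\[
\gamma\,a^{n-2j}(1-a^2)^j=\pi_N\,a^k(1-1/n)^j\ge\frac{2^{-2\mu-5}}{4n+2},
\]
which gives \eqref{eq:gamma}. Finally, the binomial theorem shows that
\[
\|z_1^{n-2j}q^j\|=\binom n{2j}^{-1/2}\|q^j\|\ge a^{n-2j}(1-a^2)^j\|q^j\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:all}]
Fix $0<\theta<1/4$ and $0<\eps<1$. Let $Y_n$ be the supremum of $\|f_n\|$ over all $f\in\cU_\eps$ that depend on at most $d_n$ variables. By Lemma \ref{lem:one}, $Y_n\ge e^{\sqrt{\eps n}/2}$ for large $n$. We also have
\[
Y_n\ge e^{-C\log^2n}B_{\eps/80}(n,d_n)^{1/4}.
\]
For $d_n=1$ this is clear. For $d_n\ge2$ it follows from Lemma \ref{lem:two}, applied with $\eps/4$ and $D=\min(d_n,n^2)$, together with \eqref{eq:q} and the inequality $\binom{D+2j}{2j}\le(2j+1)^2\binom{D-2+2j}{2j}$. Take the geometric mean of the two bounds with weights $1-4\theta$ and $4\theta$. We obtain $c=c(\eps)>0$ such that
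\[
Y_n>e^{c\sqrt n}B_c(n,d_n)^\theta\qquad\text{for all large }n .
\]

Suppose that \eqref{eq:rate} fails. Then we can choose $n_1<n_2<\cdots$ and $f^{(i)}\in\cU_{2^{-i}}$, depending on at most $d_{n_i}$ variables, with $\beta_{n_i}\|f^{(i)}_{n_i}\|\ge i$. By Lemma \ref{lem:ub}, the function $h=\sum_i\beta_{n_i}f^{(i)}_{n_i}/\|f^{(i)}_{n_i}\|$ is not in $\cR$. So $(\beta_n)$ is not admissible.
\end{proof}

Since $B_c(n,\infty)\ge n^J$ for large $n$, this also completes the proof of Theorem \ref{thm:main}(a).

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(ii) $\Rightarrow$ (i). Let $h_n=h_n\circ P_{E_n}$ with $\dim E_n\le d_n$. By \eqref{eq:sphere}, $\|p\|\le e^{o(\sqrt n)}\|p\|_\infty$ for homogeneous polynomials $p$ of degree $n$ on $E_n$. If $h\in\cR$, apply this to $h_n$ and use Lemma \ref{lem:one} to get \eqref{eq:gevrey}. If \eqref{eq:gevrey} holds, apply it to $f_n|_{E_n}$ and use Lemma \ref{lem:sup} and \eqref{eq:range} to get $h\in\cR$.

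(i) $\Rightarrow$ (ii). Suppose that $d_n\ge\eta\sqrt n/\log n$ for some $\eta>0$ and infinitely many $n$. Along these $n$, the bound $\binom{d+J}{d}\ge(J/d)^d$ with $d=\lfloor\eta\sqrt n/\log n\rfloor$ gives $\log B_c(n,d_n)\ge(\eta/2-o(1))\sqrt n$ for each $c>0$. So $\beta_n=e^{-\eta\sqrt n/20}$ violates \eqref{eq:rate} with $\theta=1/5$. By Theorem \ref{thm:all} this sequence is not admissible, and (i) fails.
\end{proof}

\section{$\cR_0$ vs.\ $\cR$}\label{sec:nonzero}

To prove the necessity in Theorem \ref{thm:main}(b), we replace the outer functions of Lemma \ref{lem:two} by a single singular inner function, which serves for all degrees at once.

\begin{lemma}\label{lem:three}
Let $A>0$ and $\Theta=\exp\big(-A\frac{1+z_1}{1-z_1}\big)$. For all large $n$ and every $\eta>0$, there is a function $w$ of $z_1,z_2$ and finitely many further variables $y$, holomorphic near the closed ball and vanishing at $y=0$, such that
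\[
\|w\|_\infty\le\eta,\qquad\|\Theta w\|_{\Mult}\le\frac1n,\qquad\Big\|\Big(\frac1{1-w}\Big)_n\Big\|\ge e^{An/(200\log n)} .
\]
\end{lemma}

\begin{proof}
For $l\ge1$ we have $\|z_2^lF(z_1)\|^2=l\int_\D|F|^2(1-|\lambda|^2)^{l-1}$, with respect to normalized area. Comparing $z_2^{l+2s+1}\phi F$ with $z_2^{l+1}F$ for each $l\ge0$, we get
\begin{equation}\label{eq:berg}
\|z_2^{2s+1}\phi(z_1)\|_{\Mult}\le\sqrt{2s+1}\,\sup_{\lambda\in\D}(1-|\lambda|^2)^s|\phi(\lambda)| .
\end{equation}
Let $s=\lceil4\log n\rceil$ and $\rho=1-1/n$, and put
\[
w=\Big(\frac As\Big)^s\frac{z_2^{2s+1}}{(1-\rho z_1)^{2s}}\,q,\qquad q=\frac{y_1^2+\dots+y_D^2}{\sqrt D}.
\]
Since $\|q\|_\infty=D^{-1/2}$, we have $\|w\|_\infty\le\min(\eta,1/2)$ once $D$ is large. The other two estimates will not depend on $D$.

Note that $\|q\|=1$ and $|1-\rho\lambda|\ge\rho|1-\lambda|$. Setting $x=(1-|\lambda|^2)/|1-\lambda|^2$ in \eqref{eq:berg} gives
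\[
\|\Theta w\|_{\Mult}\le\sqrt{2s+1}\,\rho^{-2s}\sup_{x>0}(Ax/s)^se^{-Ax}=\sqrt{2s+1}\,\rho^{-2s}e^{-s}\le1/n .
\]

Let $j=\lfloor An/(10s^2)\rfloor$, $n'=n-3j$ and $N=n'-2sj$. For large $n$ we have $N\ge0$. The part of $(1/(1-w))_n$ of degree $2j$ in $y$ is
\[
(w^j)_n=\Big(\frac As\Big)^{sj}\binom{n'-1}{2sj-1}\rho^N\,z_1^Nz_2^{(2s+1)j}q^j .
\]
By \eqref{eq:q}, $\|q^j\|^2\ge n^{-j}$. Hence
\[
\|z_1^Nz_2^{(2s+1)j}q^j\|^2=\frac{N!\,((2s+1)j)!\,(2j)!}{n!}\|q^j\|^2\ge\binom{n'}{2sj}^{-1}n^{-4j}.
\]
Therefore
\[
\|(w^j)_n\|\ge\frac{n^{-2j}}{4n}\Big(\frac As\Big)^{sj}\binom{n'}{2sj}^{1/2}\ge\frac{n^{-2j}}{4n}\Big(\frac{An'}{2s^2j}\Big)^{sj}.
\]
For large $n$, the last bracket is at least $e$, and $e^{sj}\ge n^{4j}$. So $\|(w^j)_n\|\ge n^j\ge e^{An/(200\log n)}$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}(b)]
Suppose that $\beta_ne^{cn/\log n}$ is unbounded for some $c>0$, and let $A=200c$. We choose degrees $n_i$ and functions $w^{(i)}$ from Lemma \ref{lem:three} inductively, using disjoint sets of $y$-variables and $\eta=3^{-i}$. Put
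\[
f^{(i)}=(1-w^{(1)}-\dots-w^{(i)})^{-1}.
\]
This function depends on finitely many variables and is holomorphic near the closed ball, so it lies in $\HH$. We can therefore arrange that
\[
\beta_{n_i}e^{cn_i/\log n_i}\ge i\qquad\text{and}\qquad n_{i+1}\ge\max\{2n_i,\|f^{(i)}\|\}.
\]
The series $m=\Theta-\sum_i\Theta w^{(i)}$ converges in multiplier norm, and $m(0)=e^{-A}\ne0$. Since $mf^{(i)}=\Theta-f^{(i)}\sum_{k>i}\Theta w^{(k)}$, we have $\|mf^{(i)}\|\le3$. Setting the $y$-variables of $w^{(1)},\dots,w^{(i-1)}$ equal to zero shows that $\beta_{n_i}\|f^{(i)}_{n_i}\|\ge i$.

For $x\in\ell^\infty$, let $h^x=\sum_ix_i\beta_{n_i}f^{(i)}_{n_i}/\|f^{(i)}_{n_i}\|$. The functional $x\mapsto\la h^x,f^{(i)}\ra$ has norm at least $i$. By the uniform boundedness principle, $\sup_i|\la h^x,f^{(i)}\ra|=\infty$ for some $x$ in the unit ball of $\ell^\infty$. Then $h^x\in\mathcal K$, but $h^x\notin\ran T_m^*$ by \eqref{eq:range}.
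\end{proof}

\section{The size of the Taylor coefficients}\label{sec:size}

\begin{proof}[Proof of Theorem \ref{thm:size}]
(a) Take $f$, $a$ and $j$ from Lemma \ref{lem:two} with $D=n^2$. Introduce $R=2^{D-1}$ variables $x_\tau$, indexed by $\tau\in\{\pm1\}^{D-1}$, and put $Wx=R^{-1/2}\sum_\tau x_\tau\tau$. Since $WW^*=I$, the function $F(z_1,x)=f(z_1,Wx)$ belongs to $\cU_{4\eps}$. Its Taylor coefficients are real.

Let $\Phi$ be the symmetric $2j$-linear form of $q^j$. Its coefficient array has $\ell^2$-norm $\|q^j\|$, and
\[
q(Wx)^j=R^{-j}\sum\Phi(\tau_1,\dots,\tau_{2j})\,x_{\tau_1}\cdots x_{\tau_{2j}} .
\]
As $\Phi$ is symmetric, terms belonging to the same monomial do not cancel. Khintchine's inequality states that the average of $|\sum_ic_i\tau(i)|$ over all $\tau$ is at least $(\frac13\sum_i|c_i|^2)^{1/2}$. Applying it in each argument in turn, together with Minkowski's inequality, we get
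\[
R^{-2j}\sum|\Phi(\tau_1,\dots,\tau_{2j})|\ge3^{-j}\|q^j\|\ge(\sqrt n/3)^j .
\]
The last step uses \eqref{eq:q}. Let $\zeta$ be the unit vector whose first coordinate is $a$ and whose $x$-coordinates all equal $\sqrt{(1-a^2)/R}$. By \eqref{eq:gamma}, for large $n$,
\[
\sum_{|\alpha|=n}|\widehat F(\alpha)|\,\zeta^\alpha\ge e^{-C\log^2n}(\sqrt n/3)^j\ge ne^{\sqrt n}.
\]

Do this with $\eps=2^{-i}$ to obtain $n_1<n_2<\cdots$, functions $F^{(i)}$ and vectors $\zeta_i$. Put
\[
h=\sum_ie^{-\sqrt{n_i}}\la\cdot,\zeta_i\ra^{n_i}.
\]
For $g\in\HH$ we have $|\la g,h\ra|\le\sum_ne^{-\sqrt n}\|g_n\|_\infty$. So $h\in\cR$ by Lemma \ref{lem:sup} and \eqref{eq:range}. Form $\widetilde h$ by changing the sign of $\widehat h(\alpha)$ whenever $|\alpha|=n_i$ and $\widehat{F^{(i)}}(\alpha)<0$. Then $\la F^{(i)}_{n_i},\widetilde h_{n_i}\ra\ge n_i$, so $\widetilde h\notin\cR$ by Lemma \ref{lem:ub}.

(b) Let $p_n=(n!)^{-1/2}\sum_{i=1}^{n!}z_i^n$, which has norm $1$, and let $h=\sum\beta_np_n$. Let $m$ be cyclic and contractive, and suppose that $g=mf$ has norm at most $1$. By Theorem \ref{thm:div}, $\|f_n\|\le C2^n$. For $0<k<n$, only pure powers of single variables contribute to $\la m_kf_{n-k},p_n\ra$. So the Cauchy--Schwarz inequality gives
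\[
|\la m_kf_{n-k},p_n\ra|\le(n!)^{-1/2}\|m_k\|\,\|f_{n-k}\| .
\]
Comparing terms of degree $n$ in $g=mf$, we obtain
\[
|m(0)|\,|\la f_n,p_n\ra|\le\|g_n\|+C\|m_n\|+Cn2^n(n!)^{-1/2}.
\]
The $\ell^2$-norm of the right-hand side is bounded independently of $f$. Hence so is $|\la f,h\ra|$, and $h\in\ran T_m^*$.
\end{proof}

\section{Open Questions}

In the settings of Theorems \ref{thm:threshold} and \ref{thm:main}, the value of $\theta$ in \eqref{eq:rate} plays no role. In intermediate dimensions it does, and our bounds for it differ by a factor of two.

\begin{question}
Let $d_n=\lceil n^\gamma\rceil$ with $1/2<\gamma<1$. What is the infimum of those $\theta$ for which \eqref{eq:rate} implies admissibility?
\end{question}

By Theorem \ref{thm:size}, an answer to the next question has to involve more than the moduli of the Taylor coefficients.

\begin{question}
Is there an intrinsic description of the individual functions in $\cR$?
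\end{question}

\begin{thebibliography}{99}

\bibitem{am} J. Agler and J. E. McCarthy, \emph{Complete Nevanlinna--Pick kernels}, J. Funct. Anal. \textbf{175} (2000), 111--124.

\bibitem{ahmr} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{The common range of co-analytic Toeplitz operators on the Drury--Arveson space}, arXiv:2105.01110 (2021).

\bibitem{arv} W. Arveson, \emph{Subalgebras of $C^*$-algebras III: Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem{chz} G. Cao, L. He and S. Zhang, \emph{The critical dimension for the reciprocal problem in the Drury--Arveson space}, arXiv:2612.28532 (2026).

\bibitem{fk} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{hs} M. Hartz and O. Shalit, \emph{Operator theory and function theory in Drury--Arveson space and its quotients}, arXiv:1308.1081.

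\bibitem{hel} H. Helson, \emph{Large analytic functions II}, in: Analysis and Partial Differential Equations, Marcel Dekker, 1990, 217--220.

\bibitem{km} B. Korenblum and J. E. McCarthy, \emph{The range of Toeplitz operators on the ball}, Rev. Mat. Iberoamericana \textbf{12} (1996), 47--61.

\bibitem{mcc} J. E. McCarthy, \emph{Common range of co-analytic Toeplitz operators}, J. Amer. Math. Soc. \textbf{3} (1990), 793--799.

\bibitem{yan} N. Yanagihara, \emph{Multipliers and linear functionals for the class $N^+$}, Trans. Amer. Math. Soc. \textbf{180} (1973), 449--461.

\end{thebibliography}

\end{document}
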